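\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Active Transformations Give Every State Infinite Expectation Values at Almost Every Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carcassi, Rozite and Aidala maintain that an active coordinate transformation can take a state with finite expectation values to one with infinite expectation values. We prove that a single transformation does this to all states. For any Hamiltonian that is bounded below and keeps no state in a bounded region forever, a generic smooth coordinate transformation gives every state infinite position and momentum moments at almost every time. No restriction of the state space can therefore remove the effect. For atoms and molecules, time evolution alone gives every state an infinite momentum moment at almost every time. Finally, a Schr\"odinger Hamiltonian that is bounded below has an evolution preserving the Schwartz space if and only if its potential is smooth, with every derivative polynomially bounded.
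\end{abstract}

In \cite{CCA}, Carcassi, Calder\'on and Aidala observe that the change of variable $y=\tan(\frac{\pi}{2}\operatorname{erf}x)$ turns a Gaussian state into one with infinite variance. They attribute the problem to the completeness of Hilbert space. As a possible replacement they suggest the Schwartz space $\Sch$, which consists of the wave functions whose position and momentum moments are all finite. Lemos \cite{Lemos} objects that a change of basis cannot alter an expectation value. Carcassi, Rozite and Aidala \cite{CRA} answer that the transformation is active: it moves the state while the observables stay fixed. Their answer rests on one transformation applied to one state. It leaves open how many transformations behave this way, how many states are affected, and whether a smaller state space avoids the problem. We answer these questions for coordinate transformations (Theorem~\ref{generic}). We then treat the other active transformation mentioned in \cite{CRA}, time evolution (Theorems~\ref{coulomb} and~\ref{potentials}).

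The closest later work is by Lu \cite{Lu1,Lu2}. In \cite{Lu1}, Lu notes that finite expectations for \emph{all} functions of position force compact support, which free evolution destroys. Lu also argues from Ehrenfest's theorem that polynomial potentials preserve $\Sch$, while the Coulomb potential may take \emph{some} states out of it. Theorem~\ref{generic} needs only one function and one transformation, includes momentum, and identifies exactly the semibounded Hamiltonians to which it applies. Theorem~\ref{coulomb} proves the Coulomb statement for \emph{every} state and any number of particles. Theorem~\ref{potentials} gives the exact class of potentials compatible with $\Sch$.

Consider $N$ particles in $\R^d$, and set $n=dN$ and $\hbar=1$. A state is a unit vector $\psi\in L^2(\R^n)$, and $\psi_t=e^{-itH}\psi$. All Hamiltonians are self-adjoint and bounded below. Adding a constant to $H$ only changes a phase, so we assume $H\ge0$ in all proofs. We write $|X|$ and $|P|$ for the lengths of the $n$-component position and momentum. The expectation $\langle A\rangle_\psi\in[0,\infty]$ of a nonnegative observable is defined by its spectral measure. We write $W^k$ for the $L^2$ Sobolev space of order $k$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

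A coordinate transformation is a smooth diffeomorphism $\Phi$ of $\R^d$. It acts on states through the unitary operator
\begin{equation}
(U_\Phi\psi)(\Phi(x_1),\dots,\Phi(x_N))=\psi(x_1,\dots,x_N)\prod_{j=1}^N|\det D\Phi(x_j)|^{-1/2}.
\end{equation}
Give the set $\Diff(\R^d)$ of these transformations the topology of locally uniform convergence of $\Phi$, $\Phi^{-1}$ and all their derivatives. The pairs $(\Phi,\Phi^{-1})$ form a closed subset of a Fr\'echet space, so Baire's theorem applies. A property is \emph{generic} if it holds on a countable intersection of dense open sets. Such an intersection is itself dense.

We say that $H$ \emph{traps} a state $\psi$ if all the $\psi_t$, $t\in\R$, vanish outside one bounded set. An ordinary bound state has tails and is not trapped in this sense. We show below that the usual Hamiltonians trap no state.

\begin{theorem}\label{generic}
Let $H$ be self-adjoint and bounded below, and let $f:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. If $H$ traps no state, then a generic $\Phi\in\Diff(\R^d)$ has the following property: for every state $\psi$,
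\begin{equation}\label{diverge}
\langle f(|X|)\rangle_{U_\Phi\psi_t}=\langle f(|P|)\rangle_{U_\Phi\psi_t}=\infty
\qquad\text{for almost every }t.
\end{equation}
If $H$ traps a state, then no $\Phi$ has this property.
\end{theorem}

The transformation is chosen before the state. With $f(r)=\log(1+r)$, every moment of $|X|$ and $|P|$ of positive order diverges, and so does the kinetic energy. Exceptional times must be allowed, since a smooth state with compact support has finite moments at $t=0$ in all coordinates.

We need a quantitative form of the analyticity argument used by Hegerfeldt \cite{Heg}. For $z=a-ib$ with $b>0$, define the probability measure
\[
d\omega_z(t)=\frac{b\,dt}{\pi((t-a)^2+b^2)}.
\]

\begin{lemma}
If $H\ge0$, $Q$ is an orthogonal projection and $\|\psi\|\le1$, then
\begin{equation}\label{jensen}
\log\|Qe^{-izH}\psi\|\le\int_\R\log\|Q\psi_t\|\,d\omega_z(t),\qquad \Im z<0.
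\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $g$, the function $F(z)=\langle g,Qe^{-izH}\psi\rangle$ is bounded and holomorphic in the lower half-plane, and continuous up to the real axis. Such functions obey the Poisson--Jensen inequality $\log|F(z)|\le\int\log|F(t)|\,d\omega_z(t)$ \cite[Ch.~II]{Garnett}. Use $|F(t)|\le\|Q\psi_t\|$ and take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
If $\psi$ is trapped, every $U_\Phi\psi_t$ has compact support and hence a finite expectation of $f(|X|)$. Assume from now on that no state is trapped. For $A\subset\R^d$, let $Q_A$ project onto the configurations with at least one particle in $A$. Let $S(a,b)=\{x\in\R^d:a\le|x|\le b\}$.

\emph{Step 1: a uniform bound at imaginary time.} Fix an orthonormal basis $(e_j)$, and for $k\ge2$ set
\[
K_k=\{\psi:\|\psi\|\le1,\ \max_{j\le k}|\langle e_j,\psi\rangle|\ge1/k\}.
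\]
Each $K_k$ is weakly compact and omits $0$. Every state belongs to $K_k$ for all large $k$.

Let $\psi\in K_k$. If $Q_{\{|x|\ge k\}}e^{-\tau H}\psi$ vanished for all $\tau\in[1,2]$, analytic continuation and continuity up to the real axis would give $Q_{\{|x|\ge k\}}\psi_t=0$ for all $t$. Then $\psi/\|\psi\|$ would be trapped. Hence there are $\tau\in[1,2]$, $b>k$ and $\delta>0$ with $\|Q_{S(k,b)}e^{-\tau H}\psi\|>\delta$.

For fixed $\tau,b,\delta$, this inequality defines a weakly open set of vectors, because the norm is weakly lower semicontinuous. Finitely many such sets cover $K_k$. Taking the largest $b$ and the smallest $\delta$ gives a shell $S_k=S(k,b_k)$ and a number $\delta_k\in(0,1)$ such that
\begin{equation}\label{imag}
\max_{1\le\tau\le2}\|Q_{S_k}e^{-\tau H}\psi\|\ge\delta_k\qquad\text{for all }\psi\in K_k.
\end{equation}

\emph{Step 2: a uniform bound at real times.} For $1\le\tau\le2$ we have $\omega_{-i\tau}\ge\frac12\omega_{-i}$. By \eqref{jensen} and \eqref{imag},
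\[
\int\log\frac1{\|Q_{S_k}\psi_t\|}\,d\omega_{-i}(t)\le2\log\frac1{\delta_k}\qquad(\psi\in K_k),
\]
and the integrand is nonnegative. Put $m_k=\delta_k^{\,2^{k+1}}$. Markov's inequality gives
\[
\omega_{-i}\{t:\|Q_{S_k}\psi_t\|<m_k\}\le2^{-k}.
\]
The measure $\omega_{-i}$ has the same null sets as Lebesgue measure. By the Borel--Cantelli lemma, for every state $\psi$ and almost every $t$,
\begin{equation}\label{tails}
\|Q_{S_k}\psi_t\|\ge m_k\qquad\text{for all sufficiently large }k.
\end{equation}
Neither $S_k$ nor $m_k$ depends on $\psi$ or $t$.

\emph{Step 3: the transformations.} Choose $L_k>0$ with $f(L_k)m_k^2\ge k$. Let $O_k$ be the set of $\Phi$ that send $S_k$ to a distant set of small volume:
\[
\min_{x\in S_k}|\Phi(x)|>L_k,\qquad \operatorname{vol}\Phi(S_k)<\frac{m_k^2}{4NL_k^d}.
\]
This set is open, since $S_k$ is compact.

Take any $\Phi\in\Diff(\R^d)$. Since $\Phi$ is proper, there is $R>k$ such that $|\Phi(x)|>L_k$ for $|x|\ge R$. For small $\eta>0$, the set $\Phi(S(R,R+\eta))$ satisfies the volume bound. Choose a smooth bijection $\rho$ of $[0,\infty)$ with $\rho'>0$, with $\rho(r)=r$ for $r\le k-1$, and with $\rho([k,b_k])=[R,R+\eta]$. Put $\Theta_k(x)=\rho(|x|)x/|x|$. Then $\Phi\circ\Theta_k$ belongs to $O_k$ and agrees with $\Phi$ for $|x|\le k-1$. Thus $\Phi\circ\Theta_k\to\Phi$ as $k\to\infty$, and the inverses converge too. Each $\bigcup_{k\ge j}O_k$ is therefore open and dense, so a generic $\Phi$ belongs to infinitely many $O_k$.

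\emph{Step 4: divergence.} Fix such a $\Phi$. Let $\psi$ and $t$ satisfy \eqref{tails}, and put $\phi=U_\Phi\psi_t$. For infinitely many $k$ we have both $\Phi\in O_k$ and, with $A=\Phi(S_k)$,
\[
\|Q_A\phi\|=\|Q_{S_k}\psi_t\|\ge m_k.
\]
For these $k$, $\langle f(|X|)\rangle_\phi\ge f(L_k)m_k^2\ge k$.

Next let $\Pi$ project onto $|P|\le L_k$. On $L^2(\R^d)$, the operator $1_A(X)1_{\{|P|\le L_k\}}$ has squared Hilbert--Schmidt norm $(2\pi)^{-d}\operatorname{vol}(A)\operatorname{vol}\{|p|\le L_k\}$, which is at most $\operatorname{vol}(A)L_k^d$. Since $Q_A\le\sum_j1_A(X_j)$ and $|P_j|\le|P|$, it follows that
\[
\|Q_A\Pi\|^2\le N\operatorname{vol}(A)L_k^d<m_k^2/4.
\]
Hence $\|(1-\Pi)\phi\|\ge m_k/2$ and $\langle f(|P|)\rangle_\phi\ge k/4$. Letting $k\to\infty$ proves \eqref{diverge}.
\end{proof}

\begin{corollary}
Let $H$ be bounded below and trap no state. For a generic $\Phi$, no nonempty set of pure or mixed states is invariant under time evolution and under $U_\Phi$ while having finite $\langle\log(1+|X|)\rangle$ on all its members. The same holds with $P$ in place of $X$.
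\end{corollary}

\begin{proof}
Every density operator dominates $\lambda|\psi\rangle\langle\psi|$ for some state $\psi$ and some $\lambda>0$. Apply \eqref{diverge} to $\psi$.
\end{proof}

The set in the corollary need not be complete, dense or linear. Nor does the divergence depend on whether one prefers the active or the passive description. In passive language, \eqref{diverge} says that $U_\Phi^\dagger f(|X|)U_\Phi$ and $U_\Phi^\dagger f(|P|)U_\Phi$, the observables of the new coordinates, have infinite expectation in the unchanged state $\psi_t$.

For $H=-\Delta+V$ with bounded real $V$, the existence of a $\Phi$ with divergent position moments already follows from \cite{EKPV}: a nonzero solution cannot decay faster than every Gaussian at two different times. That argument gives an explicit $\Phi$. Ours does not, but it assumes nothing about the form of $H$.

To check the hypothesis in examples, say that $w$ \emph{vanishes to infinite order} at $x_0$ if $\int_{|x-x_0|<r}|w|^2=O(r^k)$ as $r\to0$, for every $k$. We use the following special case of Garrigue's strong unique continuation theorem \cite{Garrigue}.
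\begin{quote}
(UC) Let $V$ be a function on $\R^m$ such that, for every $R$, there is $C_R$ with $\int_{|x|<R}|V|^2|u|^2\le C_R\|u\|_{W^1}^2$ for all $u\in W^2$. If $w\in W^2_{\rm loc}(\R^m)$ solves $-\Delta w+Vw=0$ and vanishes to infinite order at a point, then $w=0$.
\end{quote}
Garrigue allows the right side $\varepsilon_{\delta,m}\|(-\Delta)^{3/4-\delta}u\|^2+c_R\|u\|^2$, where $\delta>0$ and $\varepsilon_{\delta,m}$ is a positive constant. Our hypothesis implies this one with $\delta=1/8$.

By a \emph{Coulomb Hamiltonian} we mean
\begin{equation}\label{coul}
H=-\Delta+V,\qquad V(x)=c_0+\sum_{\nu=1}^M\frac{c_\nu}{|A_\nu x-a_\nu|},\qquad M\ge1.
\end{equation}
Here the coefficients are real, $c_1,\dots,c_M$ are nonzero, the linear maps $A_\nu:\R^n\to\R^3$ are onto, and the collision sets $\Sigma_\nu=\{x:A_\nu x=a_\nu\}$ are distinct. After a rescaling that absorbs the masses, this includes every nonrelativistic atom and molecule with fixed or moving point nuclei. Hardy's inequality gives $\|Vu\|\le C\|u\|_{W^1}$. Thus (UC) applies, and by the Kato--Rellich theorem $H$ is self-adjoint on $W^2$ and bounded below.

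Coulomb Hamiltonians trap no state, and neither do self-adjoint extensions of $-\Delta+V$ on $C_c^\infty(\R^n)$ with $V$ locally bounded. Indeed, the closed span of a trapped orbit would be a reducing subspace of functions supported in one bounded set. Since $D(H)\subset W^2_{\rm loc}$, Rellich's theorem would make the resolvent compact on that subspace. There would then be an eigenfunction with compact support, contrary to (UC).

One could respond to the corollary by admitting fewer coordinate transformations. For atoms and molecules, this does not save the Schwartz space even if only the identity is admitted.

\begin{theorem}\label{coulomb}
Let $H$ be a Coulomb Hamiltonian and let $\psi$ be any state. For almost every $t$ there is an integer $k$ with $\langle|P|^{2k}\rangle_{\psi_t}=\infty$. In particular, $\psi_t\notin\Sch$ for almost every $t$.
\end{theorem}

Coulomb cusps are known to obstruct Taylor expansions in time \cite{YMB,FLLS}. The content of the theorem is that no initial state avoids the loss of smoothness, even one that vanishes near all collisions. The order $k$ cannot be chosen independently of the state, since a hydrogen eigenfunction with angular momentum $\ell$ belongs to $W^{\ell+2}$.

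\begin{proof}
The functions $t\mapsto\|\psi_t\|_{W^k}\in[0,\infty]$ are lower semicontinuous. Suppose that they are all finite on a set of positive measure, which we may take to be bounded. Removing a sufficiently small subset for each $k$, we obtain a set $E$ of positive measure and constants $C_k$ such that
\begin{equation}\label{uniform}
\|\psi_t\|_{W^k}\le C_k\qquad(t\in E,\ k\ge0).
\end{equation}
Let $E'$ consist of the density points of $E$ that lie in $E$. It has the same measure as $E$.

\emph{Step 1: $V\psi_s$ is smooth for $s\in E'$.} For all large $j$ there is $h_j\in[2^{-j-1},2^{-j}]$ with $s+h_j\in E$. Put $\xi_j=(\psi_{s+h_j}-\psi_s)/h_j$. By \eqref{uniform}, $\|\xi_j\|_{W^k}\le2^{j+2}C_k$.

Since $H+1:W^2\to L^2$ is bounded, duality gives $\|u\|_{W^{-2}}\le C\|(H+1)^{-1}u\|$. The spectral theorem and the inequality $|(e^{-ih\lambda}-1)/h+i\lambda|\le h\lambda^2/2$ then give
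\[
\|\xi_j+iH\psi_s\|_{W^{-2}}\le C2^{-j}\|H\psi_s\|.
\]
By H\"older's inequality in momentum space,
\[
\|\xi_{j+1}-\xi_j\|_{W^k}\le\|\xi_{j+1}-\xi_j\|_{W^{-2}}^{2/3}\,\|\xi_{j+1}-\xi_j\|_{W^{3k+4}}^{1/3}=O(2^{-j/3}).
\]
Thus $\xi_j$ converges in every $W^k$, and its limit is $-iH\psi_s$. Therefore $V\psi_s=H\psi_s+\Delta\psi_s$ has a smooth representative.

\emph{Step 2: $\psi_s$ has zero Taylor series at a collision.} The $\Sigma_\nu$ are distinct affine subspaces of equal dimension, so we can fix $x_0\in\Sigma_1$ lying in no other $\Sigma_\nu$. The other terms of $V$ are smooth near $x_0$. By Step 1, near $x_0$ we have
\[
\psi_s(x)=|A_1(x-x_0)|\,v(x)
\]
with $v$ smooth. For a direction $e$ with $A_1e\ne0$, this reads $\psi_s(x_0+\lambda e)=|\lambda|\,|A_1e|\,v(x_0+\lambda e)$. The Taylor series of the right side from $\lambda>0$ and from $\lambda<0$ are negatives of each other. They are also equal, because the left side is smooth. Hence both vanish. These directions are dense, so all derivatives of $\psi_s$ vanish at $x_0$.

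Let $Q_r$ now project onto the ball $|x-x_0|<r$ in $\R^n$. Taylor's theorem, Sobolev embedding and \eqref{uniform} give constants $C_k'$ with
\[
\|Q_r\psi_s\|\le C_k'r^k\qquad(s\in E',\ 0<r\le1).
\]

\emph{Step 3: passage to imaginary time.} On the disk $|z+i|\le\frac12$ we have $\omega_z(E')\ge\theta$ for some $\theta>0$. The integrand in \eqref{jensen} is nonpositive, so for small $r$
\[
\|Q_re^{-izH}\psi\|\le(C_k'r^k)^\theta
\]
on this disk. Put $\phi=e^{-H}\psi$. Cauchy's estimate at $z=-i$ gives $\|Q_rH^j\phi\|\le j!\,2^j(C_k'r^k)^\theta$. As $k$ is arbitrary, every $H^j\phi$ vanishes to infinite order at $x_0$.

\emph{Step 4: unique continuation.} We add a variable to obtain an elliptic equation, a device familiar from \cite{JL}. Set
\[
w(y)=\cosh(y\sqrt H)\,e^{-H}\psi,\qquad y\in\R.
\]
By the spectral theorem, $w$ is a smooth function of $y$ with values in $D(H)=W^2$, and $\partial_y^2w=Hw$. So $w\in W^2_{\rm loc}(\R^{n+1})$ solves $-\partial_y^2w-\Delta w+Vw=0$. For every $J$,
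\[
w(y)=\sum_{j<J}\frac{y^{2j}}{(2j)!}H^j\phi+O(|y|^{2J})\qquad\text{in }L^2(\R^n).
\]
With Step 3, this gives $\int_{-r}^r\|Q_rw(y)\|^2dy=O(r^{4J})$. Thus $w$ vanishes to infinite order at $(0,x_0)$. Hardy's inequality, integrated in $y$, verifies the hypothesis of (UC) on $\R^{n+1}$. Hence $w=0$ and $e^{-H}\psi=0$, which is impossible because $e^{-H}$ is injective.
\end{proof}

It remains to determine which potentials are compatible with $\Sch$. Sufficient conditions have a long history. Hunziker \cite{Hunziker} proved invariance when $V$ and all its derivatives are bounded, and invariant domains were studied further by Radin and Simon \cite{RS} and by Ozawa \cite{Ozawa}. The corresponding question for coordinate transformations falls under the known criteria for weighted composition operators on $\Sch$ \cite{AJK}. For potentials we know of no earlier condition that is both necessary and sufficient. The main new part of the next theorem is necessity.

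\begin{theorem}\label{potentials}
Let $V\in L^2_{\rm loc}(\R^n)$ be real. Suppose that $-\Delta+V$ is bounded below on $C_c^\infty(\R^n)$, and let $H$ be its Friedrichs extension. The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ agrees almost everywhere with a smooth function, and for every multi-index $\alpha$ there are $C_\alpha,m_\alpha$ with $|\partial^\alpha V(x)|\le C_\alpha\langle x\rangle^{m_\alpha}$.
\item[(ii)] $e^{-itH}\Sch=\Sch$ for all $t$.
\item[(iii)] $e^{-itH}\Sch\subset\Sch$ for all $t$ in some set of positive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
The increasing norms $\|\psi\|_k=\|(1+|X|^2+|P|^2)^k\psi\|$ define $\Sch$ and its topology. With the value $\infty$ allowed, they are lower semicontinuous on $L^2$. Hence the sets
\[
F_{k,l}=\{t:\|\psi_t\|_k\le l\|\psi\|_l\text{ for all }\psi\in\Sch\}
\]
are closed. By the closed graph theorem, $T=\{t:e^{-itH}\Sch\subset\Sch\}$ equals $\bigcap_k\bigcup_lF_{k,l}$. Fix a real $\chi\in C_c^\infty$ with $\chi(0)=1$.

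\emph{(ii) and (iii) are equivalent.} The Borel set $T$ is closed under addition. Since $H$ commutes with complex conjugation, $T=-T$, so $T$ is a group. If it has positive measure, Steinhaus's theorem shows that $T=T-T$ contains an interval around $0$. Then $T=\R$, which gives (ii). The converse is immediate.

\emph{(ii) implies (i).} For each $k$, Baire's theorem shows that some $F_{k,l}$ contains an interval. Finitely many translates of that interval cover $[0,1]$, and each $e^{-itH}$ is continuous on $\Sch$. Hence there are $C$ and $l'$ with
\begin{equation}\label{equi}
\|\psi_t\|_k\le C\|\psi\|_{l'}\qquad(0\le t\le1,\ \psi\in\Sch).
\end{equation}
The inequality $\|u\|_k^2\le\|u\|\,\|u\|_{2k}$ now shows that $t\mapsto\psi_t$ is continuous from $[0,1]$ into $\Sch$.

For $a\in\R^n$, let $u_t=e^{-itH}\chi(\cdot-a)$. By \eqref{equi} and Sobolev embedding, each spatial derivative of $u_t$ is bounded by a polynomial in $|a|$, uniformly in $x$ and in $t\in[0,1]$. Since $u_0\in D(H)$, the orbit is continuously differentiable in $L^2$, with $i\partial_tu_t=-\Delta u_t+Vu_t$. Define the density matrix and its time average by
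\[
\gamma_t(x,y)=u_t(x)\overline{u_t(y)},\qquad\Gamma=\int_0^1\gamma_t\,dt.
\]
Integrating the equation of motion for $\gamma_t$ gives, for almost every $(x,y)$,
\begin{equation}\label{vn}
(V(x)-V(y))\,\Gamma(x,y)=Z(x,y),\qquad Z=i(\gamma_1-\gamma_0)+(\Delta_x-\Delta_y)\Gamma.
\end{equation}
Both $\Gamma$ and $Z$ are smooth, and each of their derivatives is bounded by a polynomial in $|a|$.

To divide by $\Gamma$ we need a lower bound. The potential cancels from the continuity equation
\[
|u_t(x)|^2=|u_0(x)|^2-2\int_0^t\Im\bigl(\overline{u_s}\Delta u_s\bigr)(x)\,ds.
\]
This holds for almost every $x$, and hence for every $x$ by continuity. So $|u_t(a)|^2\ge1-Ct\langle a\rangle^m$ for some $C\ge1$ and $m\ge0$ independent of $a$. Integrating until the right side reaches zero,
\begin{equation}\label{lower}
\Gamma(a,a)\ge\frac1{2C\langle a\rangle^m}.
\end{equation}
Thus $Z/\Gamma$ is smooth near $(a,a)$. By Fubini's theorem we can fix $y$ near $a$ so that \eqref{vn} holds for almost every $x$. This shows that $V$ has a smooth representative near $a$, and therefore on all of $\R^n$. For that representative \eqref{vn} holds everywhere, and
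\[
\partial^\alpha V(a)=\partial_x^\alpha(Z/\Gamma)(a,a)\qquad(|\alpha|\ge1).
\]
By the quotient rule and \eqref{lower}, this is polynomially bounded in $a$. Integrating $\nabla V$ along rays bounds $V$ itself.

\emph{(i) implies (ii).} We use induction on moments, in the manner of \cite{Hunziker,RS}, arranged so that $V$ itself need not be bounded below. For smooth $u$ and $g$, one of them compactly supported, integration by parts gives the localization formula
\begin{equation}\label{ims}
0\le\langle gu,Hgu\rangle=\Re\!\int|g|^2\bar u(-\Delta+V)u+\int|\nabla g|^2|u|^2+2\int\Im(\bar g\nabla g)\cdot\Im(\bar u\nabla u).
\end{equation}

First, $C_c^\infty$ is a core for $H$, by the classical Povzner--Wienholtz argument. If $u\in L^2$ solves $(-\Delta+V)u=-u$, it is smooth by elliptic regularity. Formula \eqref{ims} with $g=\chi(x/R)$ gives $\|gu\|\le C\|u\|/R$, so $u=0$. This proves essential self-adjointness. It follows from (i) that $\Sch\subset D(H)$ and $H\Sch\subset\Sch$.

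For $0<\varepsilon\le1$, let $r=\langle x\rangle/(1+\varepsilon\langle x\rangle)$. This function is bounded, with $r\ge\frac12$ and $|\nabla r|\le1$. For an integer $k\ge1$, take $g=r^{(k-1)/2}e^{\pm ir}$. Then $|\nabla g|^2\le k^2r^{k-1}$ and $\Im(\bar g\nabla g)=\pm r^{k-1}\nabla r$. Using both signs in \eqref{ims}, we find for $u\in C_c^\infty$
\[
|2\Im\langle r^ku,Hu\rangle|
=2k\left|\int r^{k-1}\nabla r\cdot\Im(\bar u\nabla u)\right|
\le2k^3\int r^{k-1}\bigl(|u|^2+|Hu|^2\bigr).
\]
The first and last expressions are continuous in the graph norm, so the inequality between them holds on $D(H)$. For $u=\psi_t$ with $\psi\in\Sch$, the first expression is $|\frac{d}{dt}\int r^k|\psi_t|^2|$. Put $M_k(u)=\int\langle x\rangle^k|u|^2$. Integrating in time and letting $\varepsilon\to0$ gives
\[
M_k(\psi_t)\le M_k(\psi)+2k^3\left|\int_0^t\bigl[M_{k-1}(\psi_s)+M_{k-1}((H\psi)_s)\bigr]ds\right|.
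\]
Now $M_0$ is conserved and $H\psi\in\Sch$. Induction on $k$ shows that $M_k(\psi_t)$ is locally bounded in $t$, for all $k$ and all $\psi\in\Sch$.

Finally, fix $t$ and put $\mathcal D=e^{-itH}\Sch$, so that $H\mathcal D\subset\mathcal D$. Let $Y_m$ be the space of $u$ with $\langle x\rangle^ku\in W^m$ for all $k$. We have shown $\mathcal D\subset Y_0$. Suppose that $\mathcal D\subset Y_m$, and let $u\in\mathcal D$. By (i), $(1-\Delta)u=u+Hu-Vu$ lies in $Y_m$. For $g=\langle x\rangle^k$,
\[
(1-\Delta)(gu)=g(1-\Delta)u-2\nabla\cdot(u\nabla g)+u\Delta g\in W^{m-1},
\]
so $gu\in W^{m+1}$. By induction, $\mathcal D\subset\bigcap_mY_m=\Sch$. Applying this to both $t$ and $-t$ proves (ii).
\end{proof}

Singularities are therefore not the only obstruction. The Morse potential $(1-e^{-x})^2$ and the bounded potential $\sin(e^x)$ are both analytic, and both violate (i). For either of them, at almost every time, the evolution takes some Schwartz state to a state with an infinite moment.

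The effect defended in \cite{CRA} is thus generic among coordinate transformations and reaches every state. For the same reason, it cannot be removed by giving up completeness. A theory that requires finite moments must restrict its transformations as well as its states. If it requires all position and momentum moments to be finite, it has no room for any trajectory of the hydrogen atom.

\section*{Acknowledgments}
The questions treated here arise from \cite{CCA,Lemos,CRA,Lu1}.

\section*{Conflict of Interest}
None is declared.

\section*{Data Availability Statement}
This work uses no data or numerical computation.

\end{document}
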